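\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
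\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The ball and the transition to shells]{Maximality of the ball and the transition to shells for the attractive Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every sufficiently large dimension $d$, we determine exactly for which attractive Robin couplings the ball maximizes the lowest eigenvalue among Lipschitz sets of given volume. At the volume of the unit ball these couplings form an interval $(0,\beta_c]$, with $\beta_c=\log d+\frac12\log(2e\log d)+o(1)$. The ball is the only maximizer below $\beta_c$ and ties with a spherical shell at $\beta_c$. Just above $\beta_c$ every maximizer is a shell. This establishes in high dimensions the transition conjectured by Antunes, Freitas and Krej\v{c}i\v{r}\'ik.
\end{abstract}

\maketitle

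\section{Introduction}\label{sec:intro}

Given a bounded Lipschitz open set $\Om\subset\R^d$, not necessarily connected, and a coupling $\beta>0$, let
\[
\lambda_\beta(\Om)\defeq\min\Big\{\int_\Om|\nabla v|^2-\beta\int_{\pt\Om}v^2\colon v\in H^1(\Om),\ \int_\Om v^2=1\Big\}
\]
be the lowest eigenvalue of $-\Delta$ with the attractive Robin condition $\pt_\nu v=\beta v$. This paper concerns the problem
\begin{equation}\label{eq:problem}
\sup\big\{\lambda_\beta(\Om)\colon|\Om|=|B|\big\},
\end{equation}
where $B$ is the unit ball. Other volumes are reached by dilation (Remark~\ref{rem:scaling}). The connected radial competitors are $B$ and the shells
\[
A_a\defeq\{a<|x|<b\},\qquad b\defeq(1+a^d)^{1/d},\qquad a>0.
\]
In high dimensions they alone decide when the ball is optimal.

\begin{theorem}\label{thm:global}
There is $d_0$ such that for every $d\geq d_0$ there is a number
\[
\beta_c=\log d+\tfrac12\log(2e\log d)+o(1)\qquad(d\to\infty)
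\]
with the following properties.
\begin{enumerate}
\item If $0<\beta<\beta_c$, the maximizers of \eqref{eq:problem} are exactly the translates of $B$.
\item If $\beta=\beta_c$, then $B$ and at least one shell are maximizers, and every maximizer is a translate of $B$ or of a shell.
\item If $\beta>\beta_c$, some shell has a larger eigenvalue than $B$. If also $\beta\leq\beta_c+1$, then maximizers exist and all of them are translates of shells.
\end{enumerate}
\end{theorem}

For a fixed set, $\lambda_\beta(\Om)=-\beta P(\Om)/|\Om|+O(\beta^2)$ as $\beta\to0$, where $P$ is the perimeter. Weak coupling therefore favors the ball. At strong coupling the ground state concentrates where the boundary is most curved, and it pays to open a hole and move the outer boundary to a larger radius.

Bareket \cite{Bareket} conjectured in 1977 that the disk is optimal for every $\beta$. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} showed that shells beat the ball for large $\beta$ in every dimension $d\geq2$. They also proved that the disk is optimal for small $\beta$, using the parallel coordinates of Payne and Weinberger \cite{PW}. Antunes, Freitas and Krej\v{c}i\v{r}\'ik \cite[Conjecture 1]{AFK} then conjectured that in every dimension the ball is the maximizer up to a critical coupling, at which a shell takes over.

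In the plane the critical coupling $\beta_c\approx4.1115$ was recently determined by Dai, Sun and Zhang \cite{DSZ}, with a computer-assisted proof. For $d\geq3$, Ferone, Nitsch and Trombetti \cite{FNT} proved that the ball is optimal among sets uniformly close to it. Gavitone, Krej\v{c}i\v{r}\'ik and Paoli \cite{GKP} proved that it is optimal among convex sets for small $\beta$. If the perimeter is fixed in place of the volume, there is no transition: the ball is always optimal, by \cite{BFNT} for convex sets and by Zhao \cite{Zhao} in general. We know of no earlier result that reaches the critical coupling in any dimension $d\geq3$.

Theorem~\ref{thm:global} proves the conjectured transition for all large $d$, with no assumption on the shape or topology of the competitors. It does not prove the whole conjecture. We do not compute $d_0$, we do not show that the optimal shell is unique, and we identify the maximizers only up to the coupling $\beta^\sharp$ defined below.

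The main step reduces \eqref{eq:problem} to a family with one parameter. Set
\[
\beta^\sharp\defeq\log d+\tfrac12\log\log d+3,\qquad I_d\defeq\Big[\frac1{25\sqrt{\log d}},\ \frac3{\sqrt{\log d}}\Big].
\]

\begin{theorem}\label{thm:reduction}
Let $d$ be sufficiently large and $0<\beta\leq\beta^\sharp$. Suppose that $|\Om|=|B|$, that $\lambda_\beta(\Om)\geq\lambda_\beta(B)$, and that $\Om$ is not a ball. Then there is $a\in I_d$ such that
\[
\lambda_\beta(\Om)\leq\lambda_\beta(A_a),
\]
with equality only if $\Om$ is a translate of $A_a$.
\end{theorem}

Our starting point is the method of Topaloglu \cite{T} for the charge-qubit energy. There the ground state of the ball is continued across the sphere as a solution of its own equation. This gives an exact formula for the energy deficit of a nearby set. The volume and barycenter constraints then control the degenerate modes, and no error independent of the set appears. The last feature is essential here, since the critical hole occupies only a fraction $(\log d)^{-d/2+o(d)}$ of the volume.

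The proof has three parts:
\begin{itemize}
\item[(a)] an exact comparison identity, in which the state of a shell is continued across both of its spheres and a square is completed along each ray (Lemma~\ref{lem:comparison});
\item[(b)] a global inequality, obtained by composing a continued state with a convex transport potential, which forces every serious competitor to be very close to a ball in measure (Lemma~\ref{lem:transport});
\item[(c)] a coercivity estimate with dimension-free constants, which does not require the boundary to be a graph (Lemma~\ref{lem:thickness}).
\end{itemize}
Part (b) builds on the transport proofs of the isoperimetric and Sobolev inequalities \cite{FMP,CNV}, and its potential is a variant of those in \cite{BB,CK}. Part (c) is a form of Fuglede's argument \cite{Fuglede}, written in terms of the oscillation of the normal used by Fusco and Julin \cite{FJ}. The continued state of the ball already serves as a trial function in \cite{FNT}. Our treatment of the weighted perimeter of the hole follows the idea of \cite{BBMP}.

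\begin{remark}[Why one radial state is not enough]
This remark is motivation and is not used later. Testing every set with the state of the ball loses an amount of order $\beta^2|B_a|$ on $A_a$ itself. This error does not vanish on the expected maximizer, so it cannot identify it. Testing with the state of $A_a$ removes the error, but that state varies on the short scale $a/d$ near the hole. A formal expansion shows that a slowly varying displacement of the inner sphere then loses about $1/a$ times as much as it gains. We therefore let the state follow a smoothed copy of the hole.
\end{remark}

Section~\ref{sec:radial} introduces the radial states and the comparison identity, and Section~\ref{sec:tools} supplies (b) and (c). We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:stability} and Theorem~\ref{thm:global} in Section~\ref{sec:global}.

\subsection*{Notation}
We write $x=r\theta$ with $\theta$ in the unit sphere $\Sp$, and identify a radial function with its profile. The part of the gradient orthogonal to $\theta$ is $\nabla_{\!\Sp}$. Integrals over hypersurfaces use surface measure, and $\norm{\cdot}$ is the norm of $L^2(\Sp)$. We set $A_0\defeq B$ and, for $k>0$,
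\[
Q_\Om(v)\defeq\int_\Om\big(|\nabla v|^2+k^2v^2\big)-\beta\int_{\pt\Om}v^2 .
\]
Thus $Q_\Om\geq0$ if and only if $\lambda_\beta(\Om)\geq-k^2$. Most estimates are made in the range
\begin{equation}\label{eq:regime}
\log d-1\leq\beta\leq\beta^\sharp,\qquad \beta d\leq k^2\leq\beta d+2\beta^2 .
\end{equation}
The letter $C$ denotes absolute constants. The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform in all other data, including $\Om$.

\section{The radial states and an exact comparison}\label{sec:radial}

Let $\Phi(\rho)$ be the mean of $e^{\rho\theta_1}$ over $\Sp$, and put
\[
\Psi(r)\defeq\Phi(kr),\qquad f\defeq\Psi^2,\qquad g\defeq\Psi'/\Psi,\qquad W\defeq\Phi\Phi''-(\Phi')^2 .
\]
Then $\Delta\Psi=k^2\Psi$ in all of $\R^d$, $\Psi(0)=1$, and
\begin{equation}\label{eq:riccati}
g'=k^2-g^2-(d-1)g/r,\qquad fg'=k^2W(kr).
\end{equation}

\begin{lemma}\label{lem:ball}
\begin{enumerate}
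\item The functions $f$ and $W$ are nonconstant even power series with nonnegative coefficients, $f=1+k^2r^2/d+\cdots$, and $W(0)=1/d$. Moreover $0\leq g\leq\min\{k,k^2r/d\}$.
\item For each $\beta>0$ there is a unique $k=k_\beta$ with $g(1)=\beta$. It increases with $\beta$, and
\[
\lambda_\beta(B)=-k_\beta^2,\qquad \beta d\leq k_\beta^2\leq\beta d+2\beta^2 .
\]
\item Under \eqref{eq:regime}, uniformly on $[0,2]$,
\[
g=\beta r\big(1+O(\beta/d)\big),\qquad g'=\beta\big(1+O(\beta/d)\big),\qquad f=(1+o(1))e^{\beta r^2}.
\]
In particular $W(k)=(1+o(1))e^\beta/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi$ is the mean of $\cosh(\rho\theta_1)$, and $W$ is the mean of $\frac12(\theta_1-\theta_1')^2\cosh(\rho(\theta_1+\theta_1'))$ over $\Sp\times\Sp$. This gives the claims on the series. The bound $g\leq k$ follows from $|\theta_1|\leq1$. The equation for $\Psi$ and the derivative of the first equation in \eqref{eq:riccati} give
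\begin{equation}\label{eq:integral}
r^{d-1}\Psi'(r)=k^2\int_0^rs^{d-1}\Psi\dd s,\qquad r^{d-1}f(r)g'(r)=(d-1)\int_0^rs^{d-3}fg\dd s .
\end{equation}
As $\Psi$ increases, we obtain $g\leq k^2r/d$ and then $0<g'\leq k^2/d$.

We have $k\pt_kg=g+rg'>0$. Together with \eqref{eq:riccati} at $r=1$ and the two bounds just proved, this shows that $g(1)$ increases from $0$ to $\infty$ with $k$, and it gives the bounds on $k_\beta$. The positive function $\Psi$ with $k=k_\beta$ is the ground state of $B$.

Under \eqref{eq:regime} we have $g\leq C\beta$ on $[0,2]$. Hence $\Psi(s)/\Psi(r)$ and $f(s)/f(r)$ lie in $[1-C\beta(r-s),1]$ for $s\leq r\leq2$. Inserting this in \eqref{eq:integral} proves (3).
\end{proof}

The state of a shell is $\Psi$ times a correction. Define
\[
X(r)\defeq r^{d-1}f(\beta+g),\qquad Y(r)\defeq\int_r^{1/4}\frac{\dd s}{s^{d-1}f},\qquad S\defeq XY,\qquad c\defeq\frac X{1-S},
\]
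and $\vphi_a\defeq\Psi\,(1+c(a)Y)$.

\begin{lemma}\label{lem:shell}
Let $0<a<1/4$ and $a(\beta+g(a))<d-2$. Then $\vphi_a$ is a positive solution of $\Delta\vphi=k^2\vphi$ in $\R^d\setminus\{0\}$, and $\vphi_a'(a)=-\beta\vphi_a(a)$. The number $\lambda_\beta(A_a)+k^2$ has the sign of $Q_{A_a}(\vphi_a)$. If $k=k_\beta$, it also has the sign of $1-\Gamma_1-\Gamma_2$, where
\[
\Gamma_1\defeq X(a)\int_a^b\frac{\dd s}{s^{d-1}f},\qquad \Gamma_2\defeq\frac{X(a)}{b^{d-1}f(b)\,(g(b)-g(1))}.
\]
\end{lemma}

\begin{proof}
The equation holds because $r^{d-1}fY'$ is constant. We have
\[
1+c(a)Y(r)=c(a)\Big(\frac1{X(a)}-\int_a^r\frac{\dd s}{s^{d-1}f}\Big),\qquad X(a)\int_a^\infty\frac{\dd s}{s^{d-1}f}\leq\frac{a(\beta+g(a))}{d-2}<1 .
\]
Thus $S(a)<1$, $\vphi_a>0$, and
\[
\frac{\vphi_a'}{\vphi_a}=g-\frac1{r^{d-1}f}\Big(\frac1{X(a)}-\int_a^r\frac{\dd s}{s^{d-1}f}\Big)^{-1}.
\]
At $r=a$ this equals $-\beta$. If $v>0$ is the ground state of $A_a$, Green's formula gives
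\[
(\lambda_\beta(A_a)+k^2)\int_{A_a}v\vphi_a=\int_{\pt B_b}v\,(\vphi_a'-\beta\vphi_a),\qquad Q_{A_a}(\vphi_a)=\int_{\pt B_b}\vphi_a(\vphi_a'-\beta\vphi_a).
\]
For $k=k_\beta$, the formula for $\vphi_a'/\vphi_a$ shows that $\vphi_a'(b)-\beta\vphi_a(b)$ has the sign of $1-\Gamma_1-\Gamma_2$.
\end{proof}

For a Lipschitz function $u$ on $\overline B_{1/4}$ we introduce a functional along rays,
\[
\cA_u(r,\theta)\defeq X(r)\,(2u+u^2)(r\theta)-\int_r^{1/4}s^{d-1}f(s)\,(\pt_su(s\theta))^2\dd s .
\]
Suppose that $S(r)<1$ and that $u=\alpha Y$ on the segment $[r,1/4]\theta$, for a number $\alpha$. The integral then equals $\alpha^2Y(r)$, and completing the square gives
\begin{equation}\label{eq:square}
\cA_u(r,\theta)=\cA^*(r)-Y(r)(1-S(r))(\alpha-c(r))^2,\qquad \cA^*\defeq c-X .
\end{equation}
We also set $p(r)\defeq r^{1-d}(X-\beta r^{d-1})'$. Writing $f=\sum_jf_jr^{2j}$ and using $fg=f'/2$, we find
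\begin{equation}\label{eq:p}
p=\sum_{j\geq1}f_j\big(\beta(d+2j-1)r^{2j-1}+j(d+2j-2)r^{2j-2}\big),\qquad\text{so}\qquad p'\geq\beta k^2 .
\end{equation}
Finally, let $\chi(r)$ equal $1$ on $[0,\frac14]$, equal $0$ on $[\frac12,\infty)$, and be linear in between. Put $\mathbf n\defeq(1-2\chi)\theta$. This field has length at most one, and it agrees with the outer normal on both spheres of $A_a$ when $a<1/4$.

\begin{lemma}\label{lem:comparison}
Let $0\leq a<1/4$, $A\defeq A_a$ and $H\defeq B_{1/4}\setminus\Om$. Take either $\vphi=\Psi$ and $\cA_0=0$, or $a$ as in Lemma~\ref{lem:shell}, $\vphi=\vphi_a$ and $\cA_0=\cA^*(a)$. Let $u$ be Lipschitz on $\overline B_{1/4}$ and vanish at the origin and on $\pt B_{1/4}$. Define
\[
U\defeq\Psi(1+u)\ \text{ for } r\leq\tfrac14,\qquad U\defeq\vphi(\min\{r,2\})\ \text{ for } r\geq\tfrac14,\qquad w\defeq\beta(U^2-\chi),
\]
and $q\defeq\dv(w\mathbf n)-(\pt_rU)^2-k^2U^2$, which is radial for $r>1/4$. Then
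\begin{multline}\label{eq:comparison}
Q_A(\vphi)-Q_\Om(U)=\cT+\beta\Big(\int_{\pt\Om}\chi-P(B_a)\Big)+\int_{\{r>1/4\}}(\one_\Om-\one_A)\,q\\
+\int(\one_H-\one_{B_a})\,p+\int_\Sp\cR(\theta)\dd\theta-\int_\Om|\nabla_{\!\Sp}U|^2,
\end{multline}
where
\[
\cT\defeq\int_{\pt\Om}w\,(1-\mathbf n\cdot\nu),\qquad \cR(\theta)\defeq\cA_u(0,\theta)+\int_0^{1/4}\one_H(r\theta)\,\pt_r\cA_u(r,\theta)\dd r-\cA_0 .
\]
\end{lemma}

\begin{proof}
The field $w\mathbf n$ is Lipschitz, since $w(0)=0$. The divergence theorem gives
\begin{equation}\label{eq:div}
-Q_\Om(U)=\beta\int_{\pt\Om}\chi+\cT+\int_\Om q-\int_\Om|\nabla_{\!\Sp}U|^2 .
\end{equation}
For $r<1/4$ the equation for $\Psi$ yields
\[
r^{d-1}\big((\pt_rU)^2+k^2U^2\big)=r^{d-1}f(\pt_ru)^2+\pt_r\big(r^{d-1}fg(1+u)^2\big).
\]
With $K\defeq X-\beta r^{d-1}$, this says that $-r^{d-1}q=\pt_r(K+\cA_u)$. Since $\cA_u(\frac14,\theta)=0$, the ray in direction $\theta$ contributes
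\[
-K(\tfrac14)+\cA_u(0,\theta)+\int_0^{1/4}\one_H\,\pt_r(K+\cA_u)\dd r
\]
to the integral of $q$ over $\Om\cap B_{1/4}$.

Now apply \eqref{eq:div} to $A$ and $\vphi$. The second and fourth terms vanish, and the first equals $\beta P(B_a)$. By \eqref{eq:square}, each ray contributes $-K(\frac14)+K(a)+\cA_0$ to the integral over $A\cap B_{1/4}$. Subtracting the two identities gives \eqref{eq:comparison}.
\end{proof}

\section{The convex potential and the thickness function}\label{sec:tools}

The identity \eqref{eq:comparison} refers to a fixed center, so it is useful only once $\Om$ is known to be close to a ball. The first lemma needs no center and holds in every dimension $d\geq2$.

\begin{lemma}\label{lem:transport}
Let $k>0$ and $0\leq\rho<1$. Let $R$ be the radial solution of $\Delta R=k^2R$ in $\{r>\rho\}$ with $R(\rho)=1$ and $R'(\rho)=0$. Set
\[
\gamma\defeq\frac{R'(1)}{R(1)},\qquad \sigma\defeq k^2-\gamma^2-(d-1)\gamma,\qquad \mu\defeq\frac{k^2-\sigma R(1)^2}{d-1}.
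\]
Assume that $\rho=0$ or $\mu<\gamma$. Then for every bounded Lipschitz open set $\Om$ there is a Lipschitz function $U\geq1$ on $\Om$ with
\begin{equation}\label{eq:transport}
\int_\Om\big(|\nabla U|^2+k^2U^2\big)-\gamma\int_{\pt\Om}U^2\leq k^2\big(|\Om|-|B|+|B_\rho|\big)-\mu\big(P(\Om)-P(B)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} Let $t_0\defeq\rho^2/2$. For $t>t_0$ put $F(t)\defeq R(\sqrt{2t})$ and $z(t)\defeq2\int_{t_0}^t(F')^2$. For $t\leq t_0$ put $F\defeq1$ and $z\defeq0$. On $(t_0,\infty)$ we have $2tF''+dF'=k^2F$. Integrating this equation and its derivative shows that $F'>0$ and $F''>0$, so $z\to\infty$. Differentiation also verifies
\begin{equation}\label{eq:z}
(d-1)z=k^2F^2-tz'-k^2 .
\end{equation}
In particular $\mu=\gamma F(\frac12)^2-z(\frac12)$. We claim that
\begin{equation}\label{eq:claims}
\log z\ \text{ is concave on }(t_0,\infty),\qquad \gamma F^2-z\geq\mu\ \text{ on }\R .
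\end{equation}

The functions $\ell_0\defeq F'/F$ and $\ell_1\defeq F''/F'$ are positive on $(t_0,\infty)$ and satisfy
\[
2t(\ell_j'+\ell_j^2)+(d+2j)\ell_j=k^2,\qquad 2t\ell_j''+(d+2j+2+4t\ell_j)\ell_j'+2\ell_j^2=0 .
\]
Hence $\ell_j''<0$ at each zero of $\ell_j'$, and once $\ell_j'$ is negative it stays negative. If $\rho=0$, the second equation at $t=0$ gives $\ell_j'(0)<0$ for $j=0,1$. If $\rho>0$, then $\ell_1\to\infty$ at $t_0$, and the first equation gives $\ell_1'<0$ near $t_0$. So $\ell_1$ decreases in both cases. As $z''=2\ell_1z'$, we get
\[
\frac{z''(t)}{z'(t)}\,z(t)=2\ell_1(t)\int_{t_0}^tz'\leq\int_{t_0}^tz''\leq z'(t),
\]
which is the first claim.

Next, $(\gamma F^2-z)'=2FF'(\gamma-\ell_0)$ and $\ell_0(\frac12)=\gamma$. If $\rho=0$, then $\ell_0$ decreases, so $\gamma F^2-z$ is least at $t=\frac12$. If $\rho>0$, then $\gamma F^2-z$ goes from $\gamma$ at $t_0$ to $\mu<\gamma$ at $\frac12$, so $\ell_0>\gamma$ somewhere in between. Since $\ell_0$ starts at zero, increases and then decreases, $\gamma F^2-z$ first increases, then decreases until $t=\frac12$, and increases afterwards. This proves \eqref{eq:claims}.

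\smallskip
\emph{Step 2: the potential.} Let $\pi$ be the measure $z(|y|^2/2)\dd y$ on $\overline B$, and let $M>0$ be its mass. We construct a convex $\psi\colon\R^d\to\R$ with $|\nabla\psi|\leq1$ such that $\nabla\psi$ pushes $z(\psi)\one_\Om\dd x$ forward to $\pi$. We use the variational argument of Gangbo \cite{Gangbo}.

For $h\in C(\overline B)$ let $h^*(x)\defeq\max_{|y|\leq1}(x\cdot y-h(y))$. With $Z(t)\defeq\int_{-\infty}^tz$, consider
\[
J(h)\defeq\int_\Om Z(h^*)\dd x+\int h\dd\pi .
\]
Replacing $h$ by $\max_{x\in\overline\Om}(x\cdot y-h^*(x))$ does not increase $h$ and leaves $h^*$ unchanged on $\overline\Om$. We may therefore minimize over $L$-Lipschitz functions, where $L\defeq\max_{\overline\Om}|x|$. For these,
\[
J(h)\geq|\Om|\,Z(-h(0))+M\,(h(0)-L),
\]
which tends to infinity with $|h(0)|$. By the Arzel\`a--Ascoli theorem, $J$ has a minimizer $h$ in $C(\overline B)$. Let $\psi\defeq h^*$.

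Where $\psi$ is differentiable, the maximum defining it is attained only at $\nabla\psi$. At such points, for $\eta\in C(\overline B)$, the derivative of $(h+s\eta)^*$ at $s=0$ is $-\eta(\nabla\psi)$. The difference quotients are bounded, so $\int_\Om z(\psi)\eta(\nabla\psi)=\int\eta\dd\pi$, as required.

By McCann's theorem \cite[Theorem 4.4]{McCann}, if the gradient of a convex function pushes one integrable density to another, then the Monge--Amp\`ere equation holds almost everywhere with respect to the first density, with the Hessian taken in the sense of Alexandrov. Writing $s\defeq|\nabla\psi|^2/2$, we thus have
\[
z(\psi)=z(s)\det D^2\psi\qquad\text{a.e. in }\Om\cap\{\psi>t_0\}.
\]

\smallskip
\emph{Step 3: the comparison.} Let $U\defeq F(\psi)$. On $\Om\cap\{\psi>t_0\}$, the inequality $\tr D^2\psi\geq d+\log\det D^2\psi$ and the concavity of $\log z$ give
\[
z(\psi)\tr D^2\psi\geq z(\psi)\big(d+\log z(\psi)-\log z(s)\big)\geq d\,z(\psi)+z'(\psi)(\psi-s).
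\]
Since $|\nabla U|^2=s\,z'(\psi)$, it follows from \eqref{eq:z} that
\[
z(\psi)\tr D^2\psi+\nabla z(\psi)\cdot\nabla\psi\geq z(\psi)+|\nabla U|^2+k^2U^2-k^2 .
\]
Almost everywhere on $\{\psi\leq t_0\}$ both sides vanish.

Apply the divergence theorem to $z(\psi)\nabla\psi_\delta$, where $\psi_\delta$ is a mollification of $\psi$, and let $\delta\to0$. We have $|\nabla\psi_\delta|\leq1$, and the singular part of $\Delta\psi$ is nonnegative. Also $\int_\Om z(\psi)=M$. Therefore
\[
\int_{\pt\Om}z(\psi)\geq M+\int_\Om\big(|\nabla U|^2+k^2U^2\big)-k^2|\Om| .
\]
By \eqref{eq:claims}, the left side of \eqref{eq:transport} is at most $k^2|\Om|-M-\mu P(\Om)$. For $\Om=B$ and $\psi=|x|^2/2$ every step is an equality, and the left side of \eqref{eq:transport} equals $k^2|B_\rho|$. Hence $M=k^2(|B|-|B_\rho|)-\mu P(B)$, and \eqref{eq:transport} follows.
\end{proof}

\begin{remark}\label{rem:weak}
Take $\rho=0$ and $k=k_\beta$. Then $\gamma=\beta$, and $\mu=k^2(1-W(k))/(d-1)$ by \eqref{eq:riccati}. By the isoperimetric inequality, balls are the only maximizers of \eqref{eq:problem} whenever $W(k_\beta)<1$. For $d=2$ this is the range reached by parallel coordinates in \cite[Theorem 2.1]{DSZ}. For large $d$ it contains all $\beta\leq\log d-1$ and ends at $\log d+o(1)$, by Lemma~\ref{lem:ball}. It thus falls short of $\beta_c$ by an unbounded amount.
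\end{remark}

The second lemma replaces a boundary that lies near a sphere by a graph. Let $D$ be an open set with Lipschitz boundary and outer normal $\nu_D$. Fix $r_0,h>0$, write $\xi\defeq\log(r/r_0)$, and let $\cW\defeq\{|\xi|<h\}$. We define the \emph{thickness} and the \emph{tilt} of $D$ in $\cW$ by
\[
m(\theta)\defeq\int_{-h}^h\big(\one_D(r_0e^\xi\theta)-\one_{\{\xi<0\}}\big)\dd\xi,\qquad \tau\defeq\int_{\pt D\cap\cW}(1-\theta\cdot\nu_D)\,r^{1-d}.
\]
Note that $|m|\leq h$. Let $m_s\defeq e^{s\Delta_\Sp}m$ be the heat flow of $m$ on the sphere.

\begin{lemma}\label{lem:thickness}
There is a set $\cN\subset\Sp$ of measure at most $\tau$ such that, for $\theta\notin\cN$, the ray in direction $\theta$ meets $D\cap\cW$ in $\{-h<\xi<m(\theta)\}$, up to a null set. Moreover, for all $s>0$,
\begin{gather}
\norm{\nabla m_s}^2\leq\big(2+h\sqrt{2/s}\,\big)\tau,\label{eq:grad}\\
\norm{m-m_s}^2\leq\norm m^2-\norm{m_s}^2\leq\big(4s+4h\sqrt{2s}\,\big)\tau .\label{eq:approx}
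\end{gather}
\end{lemma}

\begin{proof}
The map $x\mapsto(\theta,\xi)$ is conformal onto the cylinder $\Sp\times\R$. It carries $r^{1-d}$ times surface measure on $\Sigma\defeq\pt D\cap\cW$ to surface measure on the cylinder. We work there, and write $\nu_\xi=\theta\cdot\nu_D$.

Almost every line $\{\theta\}\times(-h,h)$ crosses $\Sigma$ finitely often, with alternating signs of $\nu_\xi$. If its slice of $D$ is not an initial interval, one of the crossings has $\nu_\xi<0$. By the area formula, such directions have measure at most $\int_{\{\nu_\xi<0\}}|\nu_\xi|\leq\tau$. On each line the signs add up to at most one. Hence every bounded function $\zeta(\theta)\geq0$ satisfies
\[
\int_\Sigma\zeta=\int_\Sigma\zeta\nu_\xi+\int_\Sigma\zeta(1-\nu_\xi)\leq\int_\Sp\zeta+\tau\sup\zeta .
\]
Let $V$ be a smooth vector field on $\Sp$. By the divergence theorem and $1-\nu_\xi^2\leq2(1-\nu_\xi)$,
\[
\Big|\int_\Sp m\dv V\Big|=\Big|\int_\Sigma V\cdot\nu_D\Big|\leq\sqrt{2\tau}\,\big(\norm V+\sqrt\tau\,\sup|V|\big).
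\]
Take $V=\nabla m_{2s}$. The left side is then $\norm{\nabla m_s}^2$, and $\norm V\leq\norm{\nabla m_s}$. The sphere has nonnegative Ricci curvature, so the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{BGL} gives $\sup|\nabla m_t|\leq\sup|m|/\sqrt{2t}$. Therefore
\[
\norm{\nabla m_s}^2\leq\sqrt{2\tau}\,\norm{\nabla m_s}+\frac{h\tau}{\sqrt{2s}},
\]
which implies \eqref{eq:grad}. The first inequality in \eqref{eq:approx} holds for each spherical harmonic. The second follows from \eqref{eq:grad} and $\norm m^2-\norm{m_s}^2=2\int_0^s\norm{\nabla m_t}^2\dd t$.
\end{proof}

\section{Stability of the shell}\label{sec:stability}

In this section $d$ is large, $\log d-1\leq\beta\leq\beta^\sharp$, and
\begin{equation}\label{eq:competitor}
|\Om|=|B|,\qquad \lambda_\beta(\Om)\geq\lambda_\beta(B).
\end{equation}
We set $\e\defeq\beta^{-1/20}$. We also fix a continuous function $0\leq\zeta(r)\leq1$ that is supported in $[\frac12,\frac32]$ and equals one on $[\frac34,\frac54]$.

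\begin{proposition}\label{prop:close}
After a translation, $|\Om\triangle B|\leq\frac13\e^d|B|$ and $\int_\Om\zeta(r)\,\theta\dd x=0$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:transport} with $k=k_\beta$ and $\rho=\beta^{-1/4}$. The Wronskian $r^{d-1}(\Psi'R-\Psi R')$ is constant, so
\[
0<g-R'/R\leq(\rho/r)^{d-1}g(\rho)\qquad\text{for }r\geq\rho .
\]
Thus $0<\beta-\gamma\leq\beta\rho^{d-1}$. By \eqref{eq:riccati} and Lemma~\ref{lem:ball},
\[
\sigma=g'(1)+O(d\beta\rho^{d-1})=(1+o(1))\beta,\qquad R(1)^2=(1+o(1))e^{\beta-\sqrt\beta}.
\]
Hence $\sigma R(1)^2=o(k^2)$, and $\mu=(1+o(1))\beta$. Also $\sigma R(1)^2>\gamma^2+\sigma$, which is the condition $\mu<\gamma$.

Since $\gamma<\beta$, the left side of \eqref{eq:transport} is at least $Q_\Om(U)\geq0$. We conclude that
\[
P(\Om)/P(B)-1\leq2\beta^{-d/4}.
\]
The quantitative isoperimetric inequality of \cite[Theorem 1.1]{FMP} states that, for $|\Om|=|B|$,
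\[
\min_y|\Om\triangle(y+B)|\leq181\,d^7\big(2-2^{1-1/d}\big)^{-3/2}\,|B|\,\big(P(\Om)/P(B)-1\big)^{1/2}.
\]
In our case the right side is at most $\delta|B|$, where $\delta\defeq Cd^9\beta^{-d/8}$.

Let $G(r)\defeq\int_1^r\zeta$, and choose $y$ to minimize $\int_\Om G(|x-y|)\dd x$. A minimizer exists because this integral approaches its supremum at infinity. After translating $y$ to the origin, the first-order condition is $\int_\Om\zeta\theta=0$. Since $|\Om|=|B|$,
\[
\int_{\Om\triangle(y+B)}|G(|x-y|)|\dd x=\int_\Om G(|x-y|)\dd x-\int_BG\qquad\text{for every }y .
\]
So our choice also minimizes the left side, and $\int_{\Om\triangle B}|G|\leq\delta|B|$. Let $t\defeq\beta^{-d/16}$. We have $|G|\geq t$ where $|r-1|\geq t$, and therefore
\[
|\Om\triangle B|\leq(Cdt+\delta/t)|B|\leq\tfrac13\e^d|B| .\qedhere
\]
\end{proof}

We keep this translation and from now on define $k$ by $\lambda_\beta(\Om)=-k^2$. The constant trial function and \eqref{eq:competitor} give $\beta d\leq k^2\leq k_\beta^2$. So \eqref{eq:regime} holds and $g(1)\leq\beta$.

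Let $H\defeq B_{1/4}\setminus\Om$, define $a\geq0$ by $|B_a|=|H|$, and put $A\defeq A_a$ and $E\defeq\Om\triangle A$. Then
\begin{equation}\label{eq:constraints}
a\leq\e,\qquad |E|\leq\e^d|B|,\qquad \int(\one_H-\one_{B_a})=0,\qquad \int_{\{r>1/4\}}(\one_\Om-\one_A)=0 .
\end{equation}

\begin{proposition}\label{prop:stability}
Let $\vphi=\Psi$, or let $a\in I_d$ and $\vphi=\vphi_a$. There is a function $U$ as in Lemma~\ref{lem:comparison} such that
\[
Q_A(\vphi)-Q_\Om(U)\geq\tfrac13(\cT+\cL),\qquad\text{where}\qquad \cL\defeq\beta^2d\int_{H\triangle B_a}|r-a| .
\]
The right side is nonnegative, and it vanishes only if $\Om=A$.
\end{proposition}

\begin{proof}
If $\vphi=\Psi$ we take $u=0$. In the other case we choose $u\geq0$ in Step 4; the first three steps hold for any such choice. Put
\[
\omega\defeq f(\min\{r,2\}),\qquad \varrho\defeq\min\{|r-b|,1\},\qquad h\defeq\sqrt\e/d,\qquad \cW\defeq\{|\log(r/b)|<h\},
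\]
and
\[
J_0\defeq\int_{E\cap\cW}\omega\varrho,\qquad J_1\defeq\int_{(E\setminus\cW)\cap\{r>1/4\}}\omega\varrho .
\]
On $[\frac14,2]$ the functions $\vphi/\Psi-1$ and $\vphi'/\vphi-g$ are $O(\beta(4a)^{d-2})$. Hence $U^2=(1+o(1))\omega$ for $r\geq1/4$. We also have $w\geq0$ everywhere, so $\cT\geq0$, and $w\geq\beta\omega/2$ for $r\geq1/8$. By Lemma~\ref{lem:ball}, $f(r)=d^{\,r^2+o(1)}$ on $[0,2]$.

We shall use the isoperimetric inequality in its Sobolev form,
\begin{equation}\label{eq:sobolev}
|Dv|(\R^d)\geq d\,|B|^{1/d}\,\norm v_{L^{d/(d-1)}}\qquad\text{for }v\in BV(\R^d).
\end{equation}

\smallskip
\noindent\emph{Step 1: the radial terms.} Applying \eqref{eq:sobolev} to $\chi\one_{\R^d\setminus\Om}$ gives
\begin{equation}\label{eq:t1}
\int_{\pt\Om}\chi-P(B_a)\geq-\int_{\R^d\setminus\Om}|\chi'|\geq-CJ_1 .
\end{equation}
By \eqref{eq:constraints}, \eqref{eq:p} and $k^2\geq\beta d$,
\begin{equation}\label{eq:t2}
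\int(\one_H-\one_{B_a})\,p=\int(\one_H-\one_{B_a})(p-p(a))\geq\cL .
\end{equation}

Next let $G\defeq\vphi'/\vphi$. On $(\frac12,2)$ we have $G=\beta r+O(\beta^2/d)$, and $G'=k^2-G^2-(d-1)G/r=O(\beta^2)$. There
\begin{gather*}
q/\vphi^2=\beta(d-1)/r-k^2+2\beta G-G^2=O(\beta^2+\beta d\varrho),\\
q'=2Gq+\vphi^2\big(2(\beta-G)G'-\beta(d-1)/r^2\big).
\end{gather*}
It follows that $q'=-(1+o(1))\beta d\,\omega(b)$ in $\cW$. It also follows that $|q'|\leq C\beta d\,\omega(b)$ where $\varrho\leq1/\beta$, and in that region $\omega$ is comparable to $\omega(b)$.

Where $r>1/4$ and $\varrho\geq1/\beta$, we have $|q|\leq C\beta d\,\omega\varrho$. This follows from the formula above on $(\frac12,2)$, and from the definition of $q$ elsewhere. In the same region
\[
|q(b)|\leq C\beta^2\omega(b)=d^{1+o(1)}\leq d\,f(\tfrac14)\leq\beta d\,\omega\varrho .
\]
By \eqref{eq:constraints} we may subtract the constant $q(b)$ from $q$, and we obtain
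\begin{equation}\label{eq:t3}
\int_{\{r>1/4\}}(\one_\Om-\one_A)\,q\geq-(1+o(1))\beta dJ_0-C\beta dJ_1 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the part of $E$ away from the outer sphere.} Let $\vartheta(r)$ rise linearly from $0$ at $r=\frac18$ to $1$ at $r=\frac14$ and be constant elsewhere. Set
\[
\Theta\defeq\vartheta\,\omega\,\frac{\varrho^2}{h+\varrho}.
\]
This function vanishes on $\pt A$ and is at most $\omega$. By H\"older's inequality, \eqref{eq:sobolev} for $\Theta\one_E$, and $|E|\leq\e^d|B|$,
\[
\frac d\e\int_E\Theta\leq\int_{\pt\Om}\Theta+\int_E|\Theta'| .
\]
Since $\int_A\dv(\Theta\mathbf n)=0$, we also have
\[
\int_{\pt\Om}\Theta=\int_{\pt\Om}\Theta\,(1-\mathbf n\cdot\nu)+\int(\one_\Om-\one_A)\dv(\Theta\mathbf n)\leq\frac2\beta\cT+\int_E\big(|\Theta'|+Cd\,\Theta\big).
\]
For $r>1/4$ we have $|\Theta'|\leq C\beta\Theta+2\omega\varrho/h$. On $(\frac18,\frac14)$ we have $|\Theta'|\leq C\beta\omega\leq d^{1/8}$. As $\e\to0$, the multiples of $\Theta$ can be absorbed, and
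\[
\frac d{2\e}\int_E\Theta\leq\frac2\beta\cT+\frac4h(J_0+J_1)+2d^{1/8}\big|E\cap\{\tfrac18<r<\tfrac14\}\big| .
\]
The last measure is at most $16\cL/(\beta^2d)$. Outside $\cW$ we have $\varrho\geq h/2$, so $\int_E\Theta\geq J_1/3$. Multiplying by $6\e\beta$ and using $\e/h=\sqrt\e\,d$, we arrive at
\begin{equation}\label{eq:far}
\beta dJ_1\leq o(1)\big(\cT+\cL+\beta dJ_0\big).
\end{equation}

\smallskip
\noindent\emph{Step 3: the outer sphere.} Let $m$ and $\tau$ be the thickness and tilt of $\Om$ in $\cW$, with $r_0=b$. In $\cW$ we have $r^d=1+o(1)$ and $\omega=(1+o(1))\omega(b)$. By Lemma~\ref{lem:thickness},
\[
\cT\geq(1-o(1))\beta\omega(b)\tau,\qquad J_0\leq(1+o(1))\,\omega(b)\big(\tfrac12\norm m^2+h^2\tau\big).
\]
Let $\Pi$ be the projection onto spherical harmonics of degree at most one. On the remaining harmonics $-\Delta_\Sp\geq2d$. With $s=d^{-2}$, the bounds \eqref{eq:grad} and \eqref{eq:approx} give
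\[
\norm m^2\leq\norm{m_s}^2+\frac{C\tau}{d^2}\leq\norm{\Pi m}^2+(1+o(1))\frac\tau d .
\]

The constraints control $\Pi m$. By \eqref{eq:constraints} and Proposition~\ref{prop:close}, the function $\one_\Om-\one_A$ is orthogonal on $\{r>1/4\}$ to $1$ and to each $\zeta\theta_i$. In $\cW$ we have $\zeta=1$ and $\dd x=b^d(1+O(d|\xi|))\dd\xi\dd\theta$. So, for $y\in\{1,\theta_1,\dots,\theta_d\}$,
\[
\Big|\int_\Sp my\Big|\leq CdJ_0+\frac2hJ_1\leq Cd^2(J_0+J_1).
\]
These integrals are also bounded by $2|E|\leq2\e^d|B|$. Multiplying the two bounds gives $\norm{\Pi m}^2\leq Cd^4\e^d(J_0+J_1)$. Since $\omega(b)\leq d^2$, it follows that
\[
\beta dJ_0\leq\big(\tfrac12+o(1)\big)\cT+o(1)\,\beta d(J_0+J_1).
\]
Combining this with \eqref{eq:far}, we obtain
\begin{equation}\label{eq:outer}
\beta dJ_0\leq\big(\tfrac12+o(1)\big)\cT+o(1)\cL,\qquad \beta dJ_1\leq o(1)(\cT+\cL).
\end{equation}

\smallskip
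\noindent\emph{Step 4: the hole.} We show that $u$ can be chosen so that
\begin{equation}\label{eq:inner}
\int_\Sp\cR-\int_\Om|\nabla_{\!\Sp}U|^2\geq-o(1)(\cT+\cL).
\end{equation}
If $\vphi=\Psi$ and $u=0$, the left side is zero. Let then $a\in I_d$, so that $\beta a^2$ and $f(a)$ are bounded above and below. Put
\[
L\defeq\beta^{3/4},\qquad N\defeq e^L=d^{o(1)},\qquad \kappa\defeq\beta^2a^d/d,\qquad \cW'\defeq\{|\log(r/a)|<L/d\}.
\]
We now let $m$, $\tau$ and $\cN$ refer to the set $\R^d\setminus\overline\Om$ in $\cW'$, with $r_0=a$. In $\cW'$ we have $w\geq\beta(f-1)\geq\beta^2r^2\geq\beta/C$. Hence
\begin{equation}\label{eq:tilt}
\cT\geq\frac{\beta a^{d-1}}{CN}\,\tau .
\end{equation}
Let $\eta\defeq m_s$ with $s=(L/d)^2$. Then $|\eta|\leq L/d$, and Lemma~\ref{lem:thickness} gives
\begin{equation}\label{eq:eta}
\norm{\nabla\eta}^2\leq C\tau,\qquad d^2\norm{m-\eta}^2\leq CL^2\tau .
\end{equation}
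We define
\[
u(r\theta)\defeq\min\{\alpha(\theta)Y(r),\ 2\beta r/d\},\qquad \alpha(\theta)\defeq c\big(ae^{\eta(\theta)}\big).
\]

\emph{(i) Radial estimates.} Write $Y=r^{2-d}j/f$, where
\[
j(r)\defeq\int_1^{1/(4r)}s^{1-d}\frac{f(r)}{f(rs)}\dd s\leq\frac1{d-2}.
\]
For $|\log(r/a)|\leq2L/d$, Lemma~\ref{lem:ball} gives $j=(1+o(1))/d$ and $j'=O(\beta/d)$. Since $S=r(\beta+g)j$, in this range
\[
S=(1+o(1))\frac{\beta a}d,\qquad S'=O\Big(\frac{\beta^2}d\Big),\qquad c=(1+o(1))\beta f(a)r^{d-1},\qquad Y=(1+o(1))\frac{r^{2-d}}{d\,f(a)}.
\]
From \eqref{eq:riccati} we compute
\[
c'=\frac{X'-r^{d-1}f(\beta+g)^2}{(1-S)^2},\qquad X'=r^{d-1}f\Big(\frac{(d-1)\beta}r+k^2-\beta^2+(\beta+g)^2\Big).
\]
Thus $|rc'|\leq Cdc$, and $(\cA^*)'=r^{d-1}p_*$ with
\[
p_*=f\Big[\Big(\frac{(d-1)\beta}r+k^2-\beta^2\Big)\big((1-S)^{-2}-1\big)-(\beta+g)^2\Big].
\]
In $\cW'$ we therefore have
\begin{equation}\label{eq:pstar}
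|p_*|\leq C\beta^2,\qquad |p_*'|\leq C\beta^3,\qquad 0\leq\cA^*=cS\leq C\kappa N .
\end{equation}

\emph{(ii) Bounds on $u$.} At $r=ae^{\eta-t/d}$ with $0\leq t\leq1$ we have $\alpha Y=(1+o(1))e^t\beta a/d$. Since $e^{1/2}<2<e$, the two functions in the definition of $u$ cross at a radius
\[
r_*\in\big(ae^{\eta-1/d},\ ae^{\eta-1/(2d)}\big),\qquad\text{and}\qquad \alpha\leq C\beta r_*^{d-1}.
\]
Below $r_*$ we have $u=2\beta r/d$ and $f\leq C$. Above $r_*$ we have $u=\alpha Y$, so $fu\leq\alpha r^{2-d}/(d-2)$ and $f|\pt_ru|=\alpha r^{1-d}$. On all of $(0,\frac14)$ it follows that $fu\leq C\beta r/d$ and $f|\pt_ru|\leq C\beta$. As $X\leq C\beta r^{d-1}f$ and $X'\leq C\beta d\,r^{d-2}f$ there, we get
\begin{equation}\label{eq:dA}
|\pt_r\cA_u|=\big|X'(2u+u^2)+2X(1+u)\pt_ru+r^{d-1}f(\pt_ru)^2\big|\leq C\beta^2r^{d-1}.
\end{equation}
The function $U$ depends on $\theta$ only for $r_*<r<1/4$, and $|\nabla\alpha|\leq Cd\,\alpha|\nabla\eta|$. Hence
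\begin{equation}\label{eq:tangential}
\int_\Om|\nabla_{\!\Sp}U|^2\leq C\int_\Sp\alpha^2|\nabla\eta|^2\int_{r_*}^{1/4}r^{1-d}\dd r\dd\theta\leq C\kappa N\norm{\nabla\eta}^2 .
\end{equation}

\emph{(iii) The rays.} Let $r_m\defeq ae^{m(\theta)}$. We claim that
\begin{equation}\label{eq:mismatch}
\cA_u(r_m,\theta)\geq\cA^*(r_m)-C\kappa N\,d^2(m-\eta)^2 .
\end{equation}
If $d|m-\eta|\leq1/2$, then $r_m>r_*$. The claim then follows from \eqref{eq:square}, together with
\[
|\alpha-c(r_m)|\leq Cd\,|m-\eta|\,c(r_m),\qquad Y(r_m)c(r_m)^2\leq C\kappa N .
\]
If $d|m-\eta|>1/2$, it suffices to note that $\cA_u(r_m,\theta)$ and $\cA^*(r_m)$ are both $O(\kappa N)$. This follows from \eqref{eq:pstar}, \eqref{eq:dA} and $\cA_u(ae^\eta,\theta)=\cA^*(ae^\eta)$.

By \eqref{eq:constraints}, the integral of $\cR$ over $\Sp$ is unchanged if we subtract $p_*(a)\int(\one_H-\one_{\{r<a\}})r^{d-1}\dd r$ from $\cR(\theta)$. The result of this subtraction is exactly
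\begin{multline*}
\big(\cA_u(r_m,\theta)-\cA^*(r_m)\big)+\int\big(\one_{\{r<r_m\}}-\one_{\{r<a\}}\big)\big(p_*-p_*(a)\big)r^{d-1}\dd r\\
+\int_0^{1/4}\big(\one_H-\one_{\{r<r_m\}}\big)\big(\pt_r\cA_u-p_*(a)r^{d-1}\big)\dd r .
\end{multline*}
We estimate the two integrals with \eqref{eq:pstar} and \eqref{eq:dA}, distinguishing three cases.
\begin{itemize}
\item In $\cW'$, for $\theta\in\cN$, both are $O(\kappa N)$. These directions contribute $O(\kappa N\tau)$.
\item In $\cW'$, for $\theta\notin\cN$, we have $\one_H=\one_{\{r<r_m\}}$, so the second integral vanishes. The first contributes at most $C\beta^3\int_{H\triangle B_a}|r-a|=o(1)\cL$ in absolute value.
\item Outside $\cW'$ only the second integral is present. There $\one_{\{r<r_m\}}=\one_{\{r<a\}}$ and $|r-a|\geq aL/(2d)$. The contribution is at most $C\cL/(aL)=o(1)\cL$ in absolute value.
\end{itemize}
Together with \eqref{eq:eta}, \eqref{eq:tangential} and \eqref{eq:mismatch}, this gives
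\[
\int_\Sp\cR-\int_\Om|\nabla_{\!\Sp}U|^2\geq-C\kappa NL^2\tau-o(1)\cL .
\]
By \eqref{eq:tilt}, $\kappa NL^2\tau\leq C\beta aN^2L^2d^{-1}\cT=o(1)\cT$. This proves \eqref{eq:inner}.

\smallskip
\noindent\emph{Step 5: conclusion.} Inserting \eqref{eq:t1}, \eqref{eq:t2}, \eqref{eq:t3}, \eqref{eq:outer} and \eqref{eq:inner} in \eqref{eq:comparison} yields
\[
Q_A(\vphi)-Q_\Om(U)\geq\big(\tfrac12-o(1)\big)\cT+(1-o(1))\cL .
\]
If $\cT=\cL=0$, then $J_0=J_1=0$ by \eqref{eq:outer}, so $|E|=0$. Lipschitz open sets that agree almost everywhere are equal, so $\Om=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Remark~\ref{rem:weak}, no such $\Om$ exists when $\beta\leq\log d-1$. We may therefore use the setting of this section. Since $Q_\Om\geq0$, Proposition~\ref{prop:stability} with $\vphi=\Psi$ gives
\[
\tfrac13(\cT+\cL)\leq Q_A(\Psi)=|\Sp|\,\big(b^{d-1}f(b)(g(b)-\beta)-X(a)\big).
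\]
If $a=0$, the right side is nonpositive because $g(1)\leq\beta$. Then $\Om=B$, which is excluded. So $a>0$, and Lemma~\ref{lem:ball} gives
\[
(1-o(1))\,\beta a^{d-1}e^{\beta a^2}\leq X(a)\leq b^{d-1}f(b)(g(b)-g(1))=(1+o(1))\,\beta e^\beta a^d/d .
\]
As $\beta\leq\beta^\sharp$, the number $t\defeq\beta a^2$ satisfies $e^t/\sqrt t\leq e^3+o(1)<21$. This forces $1/441<t<4$, and so $a\in I_d$.

We can now apply Proposition~\ref{prop:stability} with $\vphi=\vphi_a$. It gives $Q_A(\vphi_a)\geq0$, with strict inequality unless $\Om=A$. By Lemma~\ref{lem:shell}, $\lambda_\beta(A)\geq-k^2=\lambda_\beta(\Om)$, again with strict inequality unless $\Om=A$.
\end{proof}

\section{Maximality of the ball}\label{sec:global}

It remains to compare the ball with the shells. Throughout this section $k=k_\beta$. By Lemma~\ref{lem:shell}, $A_a$ beats $B$ when $\Gamma\defeq\Gamma_1+\Gamma_2<1$, and it ties with $B$ when $\Gamma=1$. By \eqref{eq:riccati}, the denominator of $\Gamma_2$ is
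\begin{equation}\label{eq:Xplus}
X_+\defeq b^{d-1}k^2\int_1^bW(kr)\,\frac{f(b)}{f(r)}\dd r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\emph{The range $\log d-1\leq\beta\leq\beta^\sharp$.} Uniformly for $a\in I_d$, Lemma~\ref{lem:ball} gives
\[
\Gamma_1=O(\beta a/d),\qquad \Gamma_2=(1+o(1))\,d\,e^{-\beta}\,e^{\beta a^2}/a .
\]
The function $e^{\beta a^2}/a$ is least at $a=(2\beta)^{-1/2}\in I_d$. Hence
\begin{equation}\label{eq:min}
\min_{a\in I_d}\Gamma=(1+o(1))\sqrt{2e\beta}\,d\,e^{-\beta},
\end{equation}
and $\Gamma_2\geq1/C$ throughout the range.

We show that $\Gamma$ decreases strictly in $\beta$ for each $a\in I_d$. Regard $\beta=g(1)$ as a function of $k$. We have
\[
k\pt_k\log f=2rg,\qquad k\pt_kg=g+rg' .
\]
So $k\pt_k\log X(a)=O(1)$, and $k\pt_k\Gamma_1\leq C\Gamma_1=o(1)$. In \eqref{eq:Xplus} the ratio $f(b)/f(r)$ increases with $k$. Since $W$ has nonnegative coefficients, $\rho W'(\rho)/W(\rho)$ is increasing. It follows that
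\[
k\pt_k\log X_+\geq\frac{kW'(k)}{W(k)}\geq\log_2\frac{W(k)}{W(k/2)}=\log_2\frac{f(1)g'(1)}{f(\frac12)g'(\frac12)}\longrightarrow\infty .
\]
Hence $k\pt_k\Gamma_2\to-\infty$, and $\pt_k\Gamma<0$ for large $d$.

The left side of \eqref{eq:min} is therefore continuous and strictly decreasing in $\beta$. It exceeds one at $\log d-1$, and it equals $\sqrt{2e}\,e^{-3}+o(1)<1$ at $\beta^\sharp$. Let $\beta_c$ be the coupling at which it equals one. By \eqref{eq:min}, $\beta_c$ has the stated asymptotics, and $\beta_c+1<\beta^\sharp$.

For $\beta<\beta_c$ in the present range, every shell with $a\in I_d$ is worse than $B$. Theorem~\ref{thm:reduction} then gives (1), and smaller couplings are covered by Remark~\ref{rem:weak}. At $\beta_c$ one of these shells ties with $B$ and none beats it, so the same theorem gives (2). For $\beta_c<\beta\leq\beta^\sharp$ one of them beats $B$. The continuous function $a\mapsto\lambda_\beta(A_a)$ attains its maximum on $I_d$. By Theorem~\ref{thm:reduction}, this maximum equals \eqref{eq:problem} and is attained only by translates of shells.

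\smallskip
\emph{The range $\beta>\beta^\sharp$.} Take $a\defeq\sqrt d/k$, so that $a\leq\beta^{-1/2}<1/4$. By Lemma~\ref{lem:ball}(1), $g(a)\leq\beta\leq\min\{k,k^2/d\}$ and $f(a)\leq e$. Thus Lemma~\ref{lem:shell} applies, and $\Gamma_1\leq2\sqrt d/(d-2)$. By \eqref{eq:Xplus}, $X_+\geq k^2W(k)a^d/d$, and so
\[
\Gamma_2\leq\frac{2e\beta d}{k^2W(k)\,a}\leq\frac{2e}{\sqrt d}\cdot\frac k{W(k)-W(0)} .
\]
The function $(W(k)-W(0))/k$ is increasing. At $\beta=\beta^\sharp$ it equals $(1+o(1))e^3/\sqrt d$. Therefore $\Gamma\leq2e^{-2}+o(1)<1$ for all $\beta>\beta^\sharp$, and $A_a$ beats $B$. This completes the proof of (3).
\end{proof}

\begin{remark}[Other volumes]\label{rem:scaling}
For $R>0$ we have $\lambda_\beta(R\Om)=R^{-2}\lambda_{R\beta}(\Om)$. For $d\geq d_0$, the ball of radius $R$ therefore maximizes $\lambda_\beta$ among bounded Lipschitz open sets of its volume if and only if $\beta R\leq\beta_c$.
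\end{remark}

\end{document}
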